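\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fset}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wtO}{\widetilde{O}}
\newcommand{\wtOmega}{\widetilde{\Omega}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nnz}{nnz}
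\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Nearly Optimal Strong Coresets\\
for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong coreset for $\ell_p$ subspace approximation replaces a matrix
$A\in\R^{n\times d}$ by a few of its rows, rescaled so that the resulting
matrix $SA$ obeys
\[
    \norm{SA(I-P_F)}_{p,2}^p=(1\pm\eps)\norm{A(I-P_F)}_{p,2}^p
\]
for all orthogonal projectors $P_F$ of rank at most $k$. Lin, Mirrokni, and
Woodruff~\cite{LMW26} proved that $\wtO_p(k^{\max\{1,p/2\}}\eps^{-2})$ rows
suffice, by separate arguments for $p<2$ and $p>2$. We prove both of their
theorems with one elementary argument that invokes no earlier coreset or
$\ell_p$ embedding theorem. For every fixed $p\ge1$, it gives
\[
    O_p\!\left(k^{\max\{1,p/2\}}\eps^{-2}
    \bigl(\log^3(k/\eps)+\log(1/\delta)\bigr)\right)
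\]
rows with failure probability $\delta$, in $\wtO_p(\nnz(A)+d^\omega)$ time.

The algorithm repeatedly halves the set of rows whose ridge-regularized
Lewis weights are small. In the analysis, one Gaussian vector turns every
subspace query into a linear query lying near a fixed line segment, and one
chaining bound controls these linear queries.
\end{abstract}

\section{Introduction}

In $\ell_p$ subspace approximation, one fits a low-dimensional subspace to a
set of points and charges each point the $p$th power of its distance to the
subspace. If the points $a_1,\dots,a_n$ are the rows of $A\in\R^{n\times d}$,
the total charge for a subspace $F\subseteq\R^d$ is
\[
    \cost_A(F):=\norm{A(I-P_F)}_{p,2}^p=\sum_{i=1}^n\dist(a_i,F)^p.
\]
Here $P_F$ projects orthogonally onto $F$, and $F$ ranges over the family
$\Fset_k$ of subspaces of dimension at most $k$. Let $S$ be a matrix that
selects and rescales rows. We call $SA$ a $(1\pm\eps)$ \emph{strong row
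coreset} if
\[
    (1-\eps)\cost_A(F)\le\cost_{SA}(F)\le(1+\eps)\cost_A(F)
    \qquad\text{for all }F\in\Fset_k.
\]
Such a coreset can stand in for $A$ in any optimization over subspaces, and
the aim is to make its row count small and independent of $n$ and $d$.

Lin, Mirrokni, and Woodruff~\cite{LMW26} achieved
$\wtO_p(k^{\max\{1,p/2\}}\eps^{-2})$ rows. For $p<2$, they split $A$ along a
bicriteria subspace and write each loss as a Lipschitz function of four
scalar quantities. One quantity is handled by the Lewis-weight sampling
theorem. The other three need their own entropy estimates, which involve
Gaussian sketches, sign-pattern counts, and a pseudodimension bound over the
Grassmannian. For $p>2$, they refine the row count in the recursion of
Woodruff and Yasuda~\cite{WY25} and take the uniform approximation guarantee
from that paper. In both regimes, the coreset of~\cite{WY25} is also used as
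a preprocessing step to remove factors of $\log n$.

\begin{quote}
\emph{Can the $\eps^{-2}$ bound be proved directly, for all $p$ at once?}
\end{quote}

\subsection{Related work}

Dimension-independent coresets for this problem begin with Sohler and
Woodruff~\cite{SW18}, whose points carry an extra coordinate, and Huang and
Vishnoi~\cite{HV20}, who retain input rows at the price of a larger power of
$k$. Woodruff and Yasuda~\cite{WY25} obtained row subsets of size
$\wtO_p(k^{\max\{1,p/2\}}\eps^{-\max\{4/p,p\}})$.

Our method is closest to~\cite{WY25}, from which we take three ideas. The
first is to use the ridge leverage scores of Cohen, Musco, and
Musco~\cite{CMM17} when $p\ne2$. The second, already present in~\cite{SW18},
is to pass from Euclidean norms to scalars by Gaussian projection. The third
is to regard a residual as a fixed term plus a low-rank term. Gaussian
averaging is also how~\cite{LMW26} treats the low-rank one of its four
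quantities. We apply it to the whole loss, and we choose the ridge parameter
together with Lewis-type weights, so that it has the right size for $p<2$ as
well.

The remaining ingredients are adapted from earlier work on linear function
classes, and we prove the versions that we need. Repeated halving by random
signs is a classical way to embed subspaces of $L_p$~\cite{Tal90,LT91}, and
it is applied to affine families in~\cite{MMWY22}. The contractive iteration
for the weights is that of Cohen and Peng~\cite{CP15}. Refining an
$\ell_\infty$ cover one scale at a time is the argument of Jambulapati, Lee,
Liu, and Sidford~\cite{JLLS24} for an entropy bound of Bourgain,
Lindenstrauss, and Milman~\cite{BLM89}. For a single scale, we use Zhang's
method of building covers from mistake bounds~\cite{Zha02}.

\subsection{Our results}

One algorithm and one analysis cover the entire range of $p$.

\begin{theorem}[Strong row coresets for all $p\ge1$]\label{thm:main}
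For each $p\in[1,\infty)$ there are a constant $C_p$ and a randomized
algorithm with the following guarantee. On input $A\in\R^{n\times d}$,
$1\le k<d$, and $\eps,\delta\in(0,1/2)$, it takes
$\wtO_p(\nnz(A)+d^\omega)$ time and returns a reweighted subset $SA$ of at
most
\[
    \frac{C_p\,k^{\max\{1,p/2\}}}{\eps^2}
    \left(\log^3\frac k\eps+\log\frac1\delta\right)
\]
rows. With probability at least $1-\delta$, this subset is a $(1\pm\eps)$
strong row coreset.
\end{theorem}

For $1\le p<2$ and $\delta=1/3$, this gives~\cite[Theorem~1.1]{LMW26}, with
logarithmic exponent $3$ in place of an unspecified constant and without the
additive $k\eps^{-2}$ in the running time. For $p>2$, it
gives~\cite[Theorem~1.2]{LMW26}, with exponent $3$ in place of $p+5$. Beyond
elementary inequalities, the size and accuracy bounds use only Khintchine's
inequality. The running time also uses the standard Euclidean sketches for
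estimating leverage scores.

\subsection{Technical overview}

Put $q=\min\{p,2\}$ and $K=k^{p/q}=k^{\max\{1,p/2\}}$. Given $N$ rows, we
designate half of them as \emph{light}. A random sign $\sigma_i$ decides
whether light row $i$ is deleted or has its weight doubled. The cost of $F$
then changes by $\sum_i\sigma_i\dist(a_i,F)^p$, and we show that this is a
$\wtO_p(\sqrt{K/N})$ fraction of $\cost_A(F)$ for all $F$.

\paragraph{From subspaces to vectors.}
For a standard Gaussian $g\in\R^d$, the loss $\dist(a_i,F)^p$ is a constant
multiple of
\[
    \E_g\,|\ip{a_i}{g-P_Fg}|^p.
\]
We fix $g$ before taking the supremum over $F$. The vector $g$ is long, but
it is common to all queries. The part that depends on $F$ is $P_Fg$, whose
typical length is only $\sqrt k$. It therefore suffices to control linear
queries in a small Euclidean ball with an arbitrary center. Normalizing
queries by their cost moves the center along a line segment, which a few
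such balls cover.

\paragraph{Choosing the light rows.}
A ridge term $\lambda I$ is what lets a covering argument exploit a Euclidean
constraint. For a ball of radius $\sqrt k$, we need
$\sqrt{k\lambda}\lesssim(\cost_A(F)/N)^{1/p}$ for every $F$. We obtain this
by running the $\ell_q$ Lewis-weight iteration with ridge leverage scores in
place of ordinary ones. The inequality follows from a trace computation: the
scores sum to at least $2k$, and a $k$-dimensional subspace accounts for at
most $k$ of that sum. No approximate optimizer is ever computed.

\paragraph{Chaining.}
Let $\varphi(t)=\min\{t^q,t^2\}$. At scale $t$ in a weighted $\ell_\infty$
norm, the linear queries have entropy $O_p(k\log N/\varphi(t))$, and the
signed sum has increments of variance $O_p(K\varphi(t)/(kN))$. The product
does not depend on $t$. Each of the $O_p(\log N)$ scales thus contributes
$O_p(\sqrt{K\log N/N})$.

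\paragraph{Removing the $\log n$ dependence.}
The error of a round depends only on the current row count, which decreases
geometrically. The total error is dominated by the last round, so no
preprocessing is needed.

\subsection{Open problems}

For $p<2$ and $k+1\ge C\log(1/\eps)$, only logarithmic factors separate
Theorem~\ref{thm:main} from the lower bound of~\cite{LWW21}. We do not know
the best power of the logarithm. For $p>2$, our argument leaves open the
question raised in~\cite{LMW26} of closing the gap to the lower bound
$\wtOmega(k^{p/2}\eps^{-1}+k\eps^{-2})$ of~\cite{LWW21,WY23}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and records the basic tools.
Section~\ref{sec:scales} identifies the light rows,
Section~\ref{sec:round} bounds the error of one round, and
Section~\ref{sec:recursion} sums over the rounds to prove
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

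\subsection{Notation}

Fix $p\ge1$ and $k\ge1$, and set
\[
    q:=\min\{p,2\},\qquad K:=k^{p/q}.
\]
We write $X\lesssim Y$ if $X\le C_pY$ for a constant depending on $p$ alone.
In running times, $\wtO$ hides powers of logarithms of the matrix dimensions
and of the inverse failure probability, $\nnz$ counts nonzero entries, and
$\omega$ is the matrix multiplication exponent. We put $Q_F=I-P_F$ and
reserve $\norm{\cdot}_2$ for the Euclidean norm. For $f\in\R^N$, the averaged
norm
\[
    \norm{f}_{L_s}:=\Bigl(\frac1N\sum_{i=1}^N|f_i|^s\Bigr)^{1/s}
\]
is nondecreasing in $s>0$. Zero rows contribute no cost and are always
discarded.

\subsection{Ridge leverage scores}

Let $H$ be a positive definite operator on a subspace $V\subseteq\R^d$, with
eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Define
\[
    \lambda(H):=\frac1{4k}\sum_{j>4k}\mu_j,
    \qquad
    M(H):=H+\lambda(H)I_V.
\]
All inverses are taken on $V$. If the rows $b_i$ of $B$ span $V$, then
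$\tau_i(B):=b_i^\top M(B^\top B)^{-1}b_i\le1$ is the rank-$4k$ ridge leverage
score of~\cite{CMM17}. Along with the usual monotonicity and upper trace
bound, we need a lower trace bound.

\begin{lemma}[Monotonicity and trace bounds]\label{lem:ridge}
If $H\preceq\alpha H'$, then $M(H)\preceq\alpha M(H')$. Moreover,
$\tr(HM(H)^{-1})\le8k$, and $\tr(HM(H)^{-1})\ge2k$ whenever $\lambda(H)>0$.
\end{lemma}

\begin{proof}
The first claim holds because each ordered eigenvalue is monotone in $H$.
Write $\lambda=\lambda(H)$, so that the trace is
$\sum_j\mu_j/(\mu_j+\lambda)$. If $\lambda=0$, this is $\dim V\le4k$. Let
$\lambda>0$. The first $4k$ terms sum to at most $4k$, and the others to at
most $\sum_{j>4k}\mu_j/\lambda=4k$. If $\mu_{4k}\ge\lambda$, each of the
first $4k$ terms is at least $1/2$. Otherwise the remaining terms sum to at
least $\sum_{j>4k}\mu_j/(2\lambda)=2k$.
\end{proof}

The next fact is standard and also underlies the running times
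in~\cite{WY25,LMW26}. It is needed only for speed, since exact scores would
serve equally well everywhere else. As is customary, a spectral decomposition
of a $d\times d$ matrix is charged $\wtO(d^\omega)$ time.

\begin{lemma}[Score estimation]\label{lem:estimate}
Given $B\in\R^{N\times d}$ and $\eta\in(0,1)$, one can compute in
$\wtO(\nnz(B)+d^\omega)$ time estimates of all $\tau_i(B)$ that, with
probability at least $1-\eta$, are all correct within a factor of $4$.
\end{lemma}

\begin{proof}
A sparse subspace embedding~\cite{NN13} produces, in $\wtO(\nnz(B)+d^2)$
time, a matrix $B'$ with $\wtO(d)$ rows such that $H'=B'^\top B'$ satisfies
$\frac12B^\top B\preceq H'\preceq2B^\top B$ with probability at least
$1-\eta/2$. By Lemma~\ref{lem:ridge}, $\norm{M(H')^{-1/2}b_i}_2^2$ is then
within a factor of $2$ of $\tau_i(B)$. A Johnson--Lindenstrauss matrix $G$
with $O(\log(2N/\eta))$ rows preserves these $N$ squared norms within a
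factor of $2$ with probability at least $1-\eta/2$~\cite{JL84}. Form
$GM(H')^{-1/2}$ in $\wtO(d^\omega)$ time and apply it to each row.
\end{proof}

\subsection{Moment and covering tools}

For a standard Gaussian vector $g$ and $\gamma_s=\E|N(0,1)|^s$, we have
\begin{equation}\label{eq:gaussian}
    \E|\ip{a}{g}|^s=\gamma_s\norm{a}_2^s,
    \qquad
    \E\norm{P_Fg}_2^{2p}\le\gamma_{2p}k^p\quad(F\in\Fset_k).
\end{equation}
The second bound is Minkowski's inequality for a sum of at most $k$ squared
Gaussians.

For a vector $\sigma$ of independent uniform signs and $\ell\ge2$,
Khintchine's inequality states that
$(\E|\ip{\sigma}{v}|^\ell)^{1/\ell}\le\sqrt\ell\,\norm{v}_2$. Let $U$ be a
finite nonempty set of vectors. Raising the exponent to $\ell+\log|U|$ and
bounding a maximum by a sum gives
\begin{equation}\label{eq:maximal}
    \Bigl(\E\max_{v\in U}|\ip{\sigma}{v}|^\ell\Bigr)^{1/\ell}
    \le e\sqrt{\ell+\log|U|}\;\max_{v\in U}\norm{v}_2.
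\end{equation}

\begin{lemma}[Perceptron cover; cf.~\cite{Zha02}]\label{lem:cover}
Let $u_1,\dots,u_N\in V$ have norm at most $1$, and let $r,\theta>0$. There
is a set $\cN\subseteq V$ with $|\cN|\le(2N+1)^{r^2/\theta^2}$ such that every
$y\in V$ with $\norm{y}_2\le r$ satisfies $\max_i|\ip{u_i}{y-y'}|\le\theta$
for some $y'\in\cN$.
\end{lemma}

\begin{proof}
Start from $y'=0$. While some $u\in\{\pm u_1,\dots,\pm u_N\}$ has
$\ip{u}{y-y'}>\theta$, add $\theta u$ to $y'$. Each step lowers
$\norm{y-y'}_2^2$ by at least $2\theta^2-\theta^2=\theta^2$. The process
therefore stops at a sum of $\lfloor r^2/\theta^2\rfloor$ elements of
$\{0,\pm\theta u_1,\dots,\pm\theta u_N\}$. Let $\cN$ consist of all such sums.
\end{proof}

\section{Ridge Lewis Scales}\label{sec:scales}

In this section and the next, $A$ has $N\ge\max\{k,3\}$ rows
$a_1,\dots,a_N$, whose span is $V$. We measure a query by
\[
    c(F):=\Bigl(\frac1N\sum_i\dist(a_i,F)^p\Bigr)^{1/p}.
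\]

\subsection{Balanced scales}

For a vector of scales $\rho\in[1,\infty)^N$, define
\[
    H_\rho:=\frac1N\sum_i\rho_i^{q-2}a_ia_i^\top,
    \qquad
    \Phi(\rho)_i:=\max\Bigl\{1,\,
       k^{-1/2}\norm{M(H_\rho)^{-1/2}a_i}_2\Bigr\}.
\]

\begin{definition}[Balanced scales and light rows]\label{def:balanced}
The vector $\rho$ is \emph{balanced} if
$\Phi(\rho)_i/16\le\rho_i\le16\,\Phi(\rho)_i$ for all $i$. The set $\cL$ of
\emph{light rows} consists of the $\lceil N/2\rceil$ indices with the
smallest $\rho_i$, with ties broken arbitrarily.
\end{definition}

The numbers $k\rho_i^q/N$ play the role of $\ell_q$ Lewis weights. When
$p\ge2$, the map $\Phi$ is constant and can be read off from the ridge
leverage scores of $A$.

\begin{lemma}[Computing balanced scales; cf.~\cite{CP15}]\label{lem:compute}
For $\eta\in(0,1)$, a vector $\rho$ that is balanced with probability at
least $1-\eta$ can be computed in $\wtO(\nnz(A)+d^\omega)$ time.
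\end{lemma}

\begin{proof}
Use the metric $D(\rho,\rho')=\max_i|\log_2(\rho_i/\rho'_i)|$. Since
$|q-2|\le1$, each of $H_\rho,H_{\rho'}$ is at most $2^{D(\rho,\rho')}$ times
the other. By Lemma~\ref{lem:ridge}, the same is true of
$M(H_\rho),M(H_{\rho'})$, and hence of their inverses. Thus
\[
    D(\Phi(\rho),\Phi(\rho'))\le\tfrac12D(\rho,\rho').
\]
If $B$ has rows $N^{-1/2}\rho_i^{q/2-1}a_i$, then
$\norm{M(H_\rho)^{-1/2}a_i}_2^2=N\rho_i^{2-q}\tau_i(B)$. One call to
Lemma~\ref{lem:estimate} therefore yields $\rho'\in[1,\infty)^N$ with
$D(\rho',\Phi(\rho))\le1$. By the triangle inequality,
\[
    D(\rho',\Phi(\rho'))
    \le1+\tfrac12D(\rho,\rho')
    \le\tfrac32+\tfrac12D(\rho,\Phi(\rho)).
\]
Start from the all-ones vector, for which $\tau_i\le1$ gives
$D(\rho,\Phi(\rho))\le\log_2N$. After $j$ updates, this distance is at most
$3+2^{-j}\log_2N$, which is at most $4$ for $j=\lceil\log_2\log_2N\rceil$.
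Divide the failure probability evenly among the calls.
\end{proof}

\subsection{Geometry of balanced scales}

Fix a balanced $\rho$ and write $H=H_\rho$, $\lambda=\lambda(H)$, and
$M=M(H)$. Then
\begin{equation}\label{eq:balanced}
    \norm{M^{-1/2}a_i}_2\le16\sqrt k\,\rho_i\quad(i\in[N]),
    \qquad
    \rho_i\lesssim1\quad(i\in\cL).
\end{equation}
The first bound follows from $\Phi(\rho)_i\le16\rho_i$. For the second,
Lemma~\ref{lem:ridge} gives
\[
    \frac1N\sum_i\rho_i^q
    \le\frac{256}N\sum_i\rho_i^{q-2}
       \Bigl(1+\frac{a_i^\top M^{-1}a_i}k\Bigr)
    \le256\Bigl(1+\frac{\tr(HM^{-1})}k\Bigr)\lesssim1,
\]
and a light scale is no larger than at least half of all the scales.

Our covers will be taken in the norm
\[
    \norm{x}_*:=\max_{i\in[N]}\frac{|\ip{a_i}{x}|}{\rho_i}
    \qquad(x\in V).
\]

\begin{lemma}[Norm, ridge, and sensitivity bounds]\label{lem:geometry}
If $x\in V$ and $\norm{Ax}_{L_p}+\sqrt\lambda\,\norm{x}_2\le1$, then
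\begin{equation}\label{eq:norms}
    \norm{M^{1/2}x}_2^2\le\norm{x}_*^{2-q}+1,
    \qquad
    \norm{x}_*\lesssim k^{1/q}.
\end{equation}
Moreover, every $F\in\Fset_k$ satisfies
\begin{align}
    \sqrt{k\lambda}&\lesssim c(F),\label{eq:lambda}\\
    \dist(a_i,F)^p&\lesssim Kc(F)^p\qquad(i\in\cL).\label{eq:sensitivity}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
    x^\top Hx
    =\frac1N\sum_i\Bigl(\frac{|\ip{a_i}{x}|}{\rho_i}\Bigr)^{2-q}
       |\ip{a_i}{x}|^q
    \le\norm{x}_*^{2-q}\norm{Ax}_{L_q}^q\le\norm{x}_*^{2-q}.
\]
Adding $\lambda\norm{x}_2^2\le1$ proves the first part of \eqref{eq:norms}.
Cauchy--Schwarz and \eqref{eq:balanced} now give
$\norm{x}_*^2\le256k(\norm{x}_*^{2-q}+1)$. Hence $\norm{x}_*\le1$ or
$\norm{x}_*^q\le512k$, which proves the second part.

For \eqref{eq:lambda}, assume $\lambda>0$. Let $\Pi$ be the orthogonal
projector in $V$ whose kernel is $M^{-1/2}P_VF$, and put
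$y_i=\Pi M^{-1/2}a_i$. The operator $M^{-1/2}HM^{-1/2}$ has eigenvalues in
$[0,1]$ and trace at least $2k$, and the kernel of $\Pi$ has dimension at
most $k$. Therefore
\[
    k\le\tr(\Pi M^{-1/2}HM^{-1/2})
    =\frac1N\sum_i\Bigl(\frac{\norm{y_i}_2}{\rho_i}\Bigr)^{2-q}
       \norm{y_i}_2^q.
\]
By \eqref{eq:balanced}, $\norm{y_i}_2/\rho_i\le16\sqrt k$. Since $a_i\in V$
and $\Pi M^{-1/2}P_VP_F=0$, we also have $y_i=\Pi M^{-1/2}P_VQ_Fa_i$, so
$\norm{y_i}_2\le\lambda^{-1/2}\dist(a_i,F)$. Using $q\le p$, we obtain
$k\lesssim k^{1-q/2}\lambda^{-q/2}c(F)^q$, which is \eqref{eq:lambda}.

For \eqref{eq:sensitivity}, assume $Q_Fa_i\ne0$ and take
$x=P_VQ_Fa_i/\norm{Q_Fa_i}_2$. Then $\norm{x}_2\le1$ and
$|\ip{a_j}{x}|\le\dist(a_j,F)$ for all $j$, with equality at $j=i$. By
\eqref{eq:lambda}, $\norm{Ax}_{L_p}+\sqrt\lambda\,\norm{x}_2\lesssim c(F)$.
Rescaling $x$ and applying \eqref{eq:norms} gives
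$\dist(a_i,F)\le\rho_i\norm{x}_*\lesssim k^{1/q}c(F)$, because $i$ is light.
\end{proof}

\section{One-Round Sampling}\label{sec:round}

We keep the balanced vector $\rho$ and the notation of
Section~\ref{sec:scales}.

\begin{theorem}[Halving the light rows]\label{thm:round}
Let $\sigma\in\{\pm1\}^{\cL}$ be uniformly random, and let $\eta\in(0,1)$.
With probability at least $1-\eta$, all $F\in\Fset_k$ satisfy
\[
    \Bigl|\sum_{i\in\cL}\sigma_i\dist(a_i,F)^p\Bigr|
    \lesssim\sqrt{\frac{K(\log^3N+\log(1/\eta))}N}\;\cost_A(F).
\]
\end{theorem}

We first bound the signed sum over linear queries near a fixed center. The
theorem then follows by averaging over a Gaussian vector.

\subsection{Linear queries near a fixed center}

For $x,z\in V$, define the loss vector
$v(x):=\bigl(N^{-1}|\ip{a_i}{x}|^p\bigr)_{i\in\cL}$ and the query set
\begin{equation}\label{eq:T}
    T(z):=\Bigl\{x\in V:\
       \norm{Ax}_{L_p}\le1,\quad
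       \frac1N\sum_{i\in\cL}|\ip{a_i}{x}|^{2p}\le K,\quad
       \norm{\sqrt\lambda\,x-z}_2\le2\Bigr\}.
\end{equation}
Put $Z(z):=\sup_{x\in T(z)}|\ip{\sigma}{v(x)}|$, with $Z(z)=0$ if $T(z)$ is
empty. By compactness, $Z$ is upper semicontinuous in $z$, and hence
measurable.

\begin{lemma}[Chaining with an arbitrary center]\label{lem:chaining}
For every $z\in V$ and $\ell\ge2$,
\[
    \bigl(\E_\sigma Z(z)^\ell\bigr)^{1/\ell}
    \lesssim\sqrt{\frac{K(\log^3N+\ell)}N}.
\]
\end{lemma}

\begin{proof}
Assume that $T=T(z)$ is nonempty. Let $\varphi(t)=\min\{t^q,t^2\}$, and note
that $2\varphi(t)\le\varphi(2t)\le4\varphi(t)$.

\medskip\noindent\emph{Step 1: increments.}
We claim that all $x,x'\in T$ with $\norm{x-x'}_*\le t$ satisfy
\begin{equation}\label{eq:increment}
    \norm{v(x)-v(x')}_2^2\lesssim\frac{K\varphi(t)}{kN}.
\end{equation}
Write $f=Ax$, $f'=Ax'$, and $h_i=|f_i|+|f'_i|$. On a light row,
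$|f_i-f'_i|\lesssim\min\{t,h_i\}$. For either $s\in\{q,2\}$, the mean value
theorem thus gives
\[
    \bigl(|f_i|^p-|f'_i|^p\bigr)^2
    \le p^2|f_i-f'_i|^2h_i^{2p-2}\lesssim t^sh_i^{2p-s}.
\]
It remains to check that $N^{-1}\sum_{i\in\cL}h_i^{2p-s}\lesssim K/k$. If
$p\le2$, then $K=k$ and $0\le2p-s\le p$, so this follows from
$\norm{h}_{L_p}\le2$. If $p>2$, then $s=2$, and H\"older's inequality gives
\[
    \frac1N\sum_{i\in\cL}h_i^{2p-2}
    \le\Bigl(\frac1N\sum_{i\in\cL}h_i^p\Bigr)^{2/p}
       \Bigl(\frac1N\sum_{i\in\cL}h_i^{2p}\Bigr)^{1-2/p}
    \lesssim K^{1-2/p}=\frac Kk.
\]

\medskip\noindent\emph{Step 2: partitions.}
The center cancels in differences: any $x,x'\in T$ satisfy
$\norm{A(x-x')}_{L_p}+\sqrt\lambda\,\norm{x-x'}_2\le6$. Hence
\eqref{eq:norms} applies to $(x-x')/6$. In particular, the diameter of $T$ in
$\norm{\cdot}_*$ is at most $t_0=Ck^{1/q}$ for a constant $C\ge1$. Put
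$t_j=2^{-j}t_0$. We construct nested partitions $\cP_0=\{T\},\cP_1,\dots$ of
$T$ such that the cells of $\cP_j$ have diameter at most $t_j$ and
\begin{equation}\label{eq:entropy}
    \log|\cP_j|\lesssim\frac{k\log N}{\varphi(t_j)}.
\end{equation}
Take a cell of diameter at most $t$ and a point $x_0$ in it. For every $x$ in
the cell, \eqref{eq:norms} shows that $y=M^{1/2}(x-x_0)$ satisfies
\[
    \norm{y}_2^2\le36(t^{2-q}+1)\le72\,t^2/\varphi(t)=:r^2.
\]
The vectors $u_i=M^{-1/2}a_i/(16\sqrt k\,\rho_i)$ have norm at most $1$ by
\eqref{eq:balanced}, and
$\norm{w}_*=16\sqrt k\,\max_i|\ip{u_i}{M^{1/2}w}|$ for $w\in V$. Apply
Lemma~\ref{lem:cover} with $\theta=t/(64\sqrt k)$, and group the points of
the cell by the element of $\cN$ assigned to $y$. This splits the cell into
at most $(2N+1)^{O(k/\varphi(t))}$ pieces, each of diameter at most
$32\sqrt k\,\theta=t/2$. Since
$\sum_{j'<j}1/\varphi(t_{j'})\le1/\varphi(t_j)$, repeated splitting gives
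\eqref{eq:entropy}.

\medskip\noindent\emph{Step 3: summing over scales.}
Choose a point in every cell, and let $\pi_jx$ be the chosen point of the
cell of $\cP_j$ that contains $x$. Let $J$ be the first index with
$t_J\le N^{-1/2}$. Then $J\lesssim\log N$, because $k\le N$. Decompose
\[
    v(x)=v(\pi_0x)
    +\sum_{j=1}^J\bigl(v(\pi_jx)-v(\pi_{j-1}x)\bigr)
    +\bigl(v(x)-v(\pi_Jx)\bigr).
\]
We bound the contribution of each term to $(\E Z(z)^\ell)^{1/\ell}$. The
first term is a single vector of norm at most $\sqrt{K/N}$ by \eqref{eq:T},
so it contributes at most $\sqrt{K\ell/N}$. By Cauchy--Schwarz and
\eqref{eq:increment}, the last term contributes at most
\[
    \sqrt N\,\sup_{x\in T}\norm{v(x)-v(\pi_Jx)}_2
    \lesssim t_J\sqrt{K/k}\le\sqrt{K/N}.
\]
The $j$th difference takes at most $|\cP_j|$ values, and both of its points
lie in one cell of $\cP_{j-1}$. By \eqref{eq:maximal}, \eqref{eq:increment},
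and \eqref{eq:entropy}, it contributes at most a constant times
\[
    \sqrt{\frac{k\log N}{\varphi(t_j)}+\ell}\;
    \sqrt{\frac{K\varphi(t_j)}{kN}}
    \lesssim\sqrt{\frac KN}\Bigl(\sqrt{\log N}+2^{-j/2}\sqrt\ell\Bigr),
\]
where we used $\varphi(t_j)\le t_j^q\lesssim2^{-j}k$. Summing over $j\le J$
completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Let $g$ be a standard Gaussian vector in $\R^d$, independent of $\sigma$.
Let $\cN_g$ consist of the points of the segment $[0,P_Vg]$ at integer
distance from the origin. Every point of the segment is within distance $1$
of $\cN_g$. Since $\dim V\le N$, we have
$\E_g|\cN_g|\le1+\E_g\norm{P_Vg}_2\le1+\sqrt N$. Define
\[
    Z_g:=\max_{z\in\cN_g}Z(z),
    \qquad
    Y:=\bigl(\E_gZ_g^2\bigr)^{1/2}.
\]
The variable $Y$ depends on $\sigma$ but not on any query. We show that it
controls all queries, and then that it is small.

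\paragraph{Reduction to $Y$.}
Fix $\sigma$ and $F\in\Fset_k$. Put $x=P_VQ_Fg$ and $f=Ax$. Then
$f_i=\ip{Q_Fa_i}{g}$ is a centered Gaussian with standard deviation
$\dist(a_i,F)$. Define the normalizing factor
\[
    R:=\norm{f}_{L_p}
    +\Bigl(\frac1{KN}\sum_{i\in\cL}|f_i|^{2p}\Bigr)^{1/(2p)}
    +\sqrt\lambda\,\bigl(1+\norm{P_Fg}_2\bigr).
\]
If $R>0$, then $x/R$ meets the first two conditions in \eqref{eq:T}. Also,
\[
    \sqrt\lambda\,\frac xR
    =\frac{\sqrt\lambda}R\,P_Vg-\frac{\sqrt\lambda}R\,P_VP_Fg,
\]
where the first term lies on $[0,P_Vg]$ and the second has norm at most $1$.
Thus $x/R\in T(z)$ for some $z\in\cN_g$, and by homogeneity
\begin{equation}\label{eq:pointwise}
    |\ip{\sigma}{v(x)}|\le R^pZ_g.
\end{equation}
This also holds if $R=0$, since then $f=0$.

We next bound the $2p$th moments of the three terms of $R$. Combine
\eqref{eq:gaussian} with Minkowski's inequality, \eqref{eq:sensitivity}, and
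\eqref{eq:lambda}, respectively:
\begin{align*}
    \E_g\norm{f}_{L_p}^{2p}
    &\le\Bigl(\frac1N\sum_i\bigl(\E_g|f_i|^{2p}\bigr)^{1/2}\Bigr)^2
     =\gamma_{2p}\,c(F)^{2p},\\
    \E_g\frac1{KN}\sum_{i\in\cL}|f_i|^{2p}
    &=\frac{\gamma_{2p}}{KN}\sum_{i\in\cL}\dist(a_i,F)^{2p}
     \lesssim c(F)^{2p},\\
    \lambda^p\,\E_g\bigl(1+\norm{P_Fg}_2\bigr)^{2p}
    &\lesssim(k\lambda)^p\lesssim c(F)^{2p}.
\end{align*}
Hence $\E_gR^{2p}\lesssim c(F)^{2p}$. Averaging \eqref{eq:pointwise} over $g$
and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:reduction}
    \frac{\gamma_p}N\Bigl|\sum_{i\in\cL}\sigma_i\dist(a_i,F)^p\Bigr|
    =\bigl|\E_g\ip{\sigma}{v(x)}\bigr|
    \le\bigl(\E_gR^{2p}\bigr)^{1/2}\,Y
    \lesssim\frac{\cost_A(F)}N\,Y.
\end{equation}
This inequality holds for every $\sigma$ and every $F\in\Fset_k$, including
queries of cost zero.

\paragraph{The tail of $Y$.}
Set $\ell=2+\log((1+\sqrt N)/\eta)$, and let
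$\Delta=C_p\sqrt{K(\log^3N+\ell)/N}$ be the bound in
Lemma~\ref{lem:chaining}. By Jensen's inequality,
\[
    \E_\sigma Y^\ell
    \le\E_g\E_\sigma Z_g^\ell
    \le\E_g\sum_{z\in\cN_g}\E_\sigma Z(z)^\ell
    \le(1+\sqrt N)\,\Delta^\ell.
\]
By Markov's inequality, $Y>e\Delta$ has probability at most
$(1+\sqrt N)e^{-\ell}\le\eta$. Together with \eqref{eq:reduction}, this
proves the theorem.\hfill\qedsymbol

\section{Recursive Construction}\label{sec:recursion}

Let $C_0\ge8$ be a constant, depending only on $p$, to be chosen below. Set
\[
    \Lambda:=\log^3(k/\eps)+\log(1/\delta),
    \qquad
    m:=C_0K\eps^{-2}\Lambda.
\]
Since $\eps,\delta<1/2$, we have $\Lambda\ge1$ and $m\ge\max\{k,8\}$.

\begin{algorithm}[htbp]
\caption{Strong row coreset by repeated halving}\label{alg:main}
\begin{algorithmic}[1]
\While{the current matrix has $N>m$ nonzero rows}
    \State Compute scales $\rho$ by Lemma~\ref{lem:compute} with
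      $\eta=\delta/N$, and let $\cL$ be the light rows
    \State Draw $\sigma\in\{\pm1\}^{\cL}$ uniformly, and replace $\sigma$ by
      $-\sigma$ if $\sum_i\sigma_i>0$
    \State For $i\in\cL$, delete row $i$ if $\sigma_i=-1$, and multiply it by
      $2^{1/p}$ otherwise
\EndWhile
\State \Return the nonzero rows of the current matrix
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round of Algorithm~\ref{alg:main} deletes at least $|\cL|/2\ge N/4$
rows. The algorithm therefore stops after $O(\log n)$ rounds with at most $m$
rescaled input rows. The number of nonzero entries never grows, so
Lemma~\ref{lem:compute} gives the running time. Moreover, if the rounds are
numbered $j=0,1,\dots$ backward from the last one, then in every execution
round $j$ starts with
\begin{equation}\label{eq:geometric}
    N\ge(4/3)^jm
\end{equation}
rows.

Condition on the history before a round with $N$ rows. The round changes the
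cost of $F$ by $\sum_{i\in\cL}\sigma_i\dist(a_i,F)^p$, where the $a_i$ are
the current rows. Negating $\sigma$ does not affect the absolute value of
this sum. By Lemma~\ref{lem:compute} and Theorem~\ref{thm:round} with
$\eta=\delta/N$, except with probability $2\delta/N$ the round preserves all
costs within a factor $1\pm\eps_N$, where
\[
    \eps_N\lesssim\sqrt{\frac{K(\log^3N+\log(1/\delta))}N}.
\]
The probability that some round fails is at most the expected sum of
$2\delta/N$ over the executed rounds. By \eqref{eq:geometric}, that sum is
always at most $8\delta/m\le\delta$.

It remains to add the errors. Since
$\log m\lesssim\log C_0+\log(k/\eps)+\log\Lambda$, we have
$\log^3m\lesssim\Lambda\log^3C_0$. Here and below, the implied constants do
not depend on $C_0$. For $N=sm$ with $s\ge1$, it follows that
$\log^3N+\log(1/\delta)\lesssim\sqrt s\,\Lambda\log^3C_0$, and hence
\[
    \eps_N\lesssim\eps\,s^{-1/4}\sqrt{\frac{\log^3C_0}{C_0}}.
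\]
By \eqref{eq:geometric}, the factors $s^{-1/4}$ sum to at most an absolute
constant over the rounds. For large enough $C_0$, the errors thus sum to at
most $\eps/2$. If no round fails, every cost is multiplied in total by a
factor between $\prod(1-\eps_N)\ge1-\eps/2$ and
$\prod(1+\eps_N)\le e^{\eps/2}\le1+\eps$.
\end{proof}

\end{document}
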